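\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\Tr{\text{tr}}
\def\CO{\mathcal{O}}
\def\CY{\mathcal{Y}}
\def\CE{\mathcal{E}}
\def\CA{\mathcal{A}}

\begin{document}

\title{The Operator Product Expansion for Wilson Loops\\ Beyond Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficients of unprotected single-trace operators in the expansion of the circular Wilson loop of planar $\mathcal N=4$ SYM are computed at large 't~Hooft coupling. We obtain the first two orders for the leading Regge trajectory and its Kaluza-Klein towers. For the Konishi operator the coefficient is $\frac{\lambda^{7/8}}{2e^2N}\bigl(1+\frac74\lambda^{-1/4}+\cdots\bigr)$. We also find the leading contribution of the lower spins at every string level.
\end{abstract}

\section{Introduction}

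Seen from far away, a Wilson loop is a sum of local operators. Berenstein, Corrado, Fischler and Maldacena~\cite{BCFM} used the AdS/CFT correspondence to find the strong coupling coefficients of the operators dual to supergravity modes. For the circle, the chiral primary coefficients are now known at any coupling~\cite{SZ}, at finite $N$~\cite{OS,GP} and in higher representations~\cite{GRT}. Double-trace data follow from supergravity two-point functions~\cite{BGL,CZ}. Almost all single-trace operators, however, are unprotected and dual to massive strings. In this paper we compute their coefficients.

Such coefficients have been studied in perturbation theory~\cite{APS,Miwa,BLP}. At strong coupling, vertex operators, including a massive one, have been evaluated on classical minimal surfaces~\cite{AT,Her}. That approximation leaves out worldsheet fluctuations, which we will see contribute at leading order for a massive state. More is known for the 't~Hooft loop, which is a D-brane, from integrability~\cite{KZ,GB} and from disk amplitudes~\cite{AVZ}. For the Wilson loop we know of no earlier determination at strong coupling, even for the Konishi operator.

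We proceed as follows. At large $\lambda=g_{\text{YM}}^2N$ a massive string is much smaller than the AdS radius, so its coupling to the worldsheet of the loop can be read off in flat space. Three-point functions were treated in this spirit in~\cite{Min,BMP}. The coupling must then be averaged over the fluctuations of the worldsheet, as Zarembo did for chiral primaries of large charge~\cite{Z}. We do this for the member of each supermultiplet with the highest spin, because symmetry forbids the first correction to its coupling. An exact Ward identity then gives the superconformal primary. The calculation assumes AdS/CFT and the usual $\alpha'$ expansion of local string couplings. Error terms come from power counting in this expansion and are meant up to powers of $\ln\lambda$.

In section~\ref{sec:ope} we list the operators and state the result. Section~\ref{sec:fluct} describes the fluctuations of the worldsheet. In section~\ref{sec:massive} we compute the couplings of massive states and extract the OPE coefficients. In section~\ref{sec:large} we treat large R-charge by an independent method, and compare high levels with a classical solution. The Ward identities are proved in an appendix.

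\section{Unprotected Operators in the Expansion of the Wilson Loop}
\label{sec:ope}

Let $W$ be the half-BPS circular loop in the fundamental representation. It has radius $a$, lies in the $(1,2)$ plane and couples to the scalar $\theta^IX^I$. We will use the null vectors
\begin{equation}
u=\frac{e_1+ie_2}{\sqrt2},\qquad \zeta=\frac{e_1+ie_3}{\sqrt2},\qquad (\zeta\cdot u)(\zeta\cdot\bar u)=\frac14 .
\end{equation}
The harmonics $\CY_A$ on $S^5$ are orthonormal for the measure of total volume one. The highest weight harmonic in the $[0,J,0]$ is then $\sqrt{(J+1)(J+2)/2}\,(\theta^1+i\theta^2)^J$.

At strong coupling, single-trace operators are sorted by the string level $n$, with $\alpha'M^2=4n$.
\begin{itemize}
\item At $n=0$ we have the multiplets of the chiral primaries $\Tr Z^k$, where $Z=X^1+iX^2$.

\item At $n\geq1$ the largest spin of a superconformal primary is $\ell=2n-2$. There is one such primary $\CO_{n,J}$ in each $[0,J,0]$. The $\CO_{n,0}$ are the twist-two operators, and $\CO_{1,0}$ is the Konishi operator. The dimension $\Delta$ of $\CO_{n,J}$ obeys~\cite{GSSV,Basso}
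\begin{equation}
\nu^2\equiv(\Delta+2)^2=(J+2)^2+4n\sqrt\lambda+O(1)
\label{eq:dim}
\end{equation}
for $J=O(\lambda^{1/4})$.

\item We will need two conformal primaries in the multiplet of $\CO_{n,J}$. The first, $U$, has dimension $\Delta+2$ and spin $2n$, and is in the $[0,J+2,0]$. At weak coupling it is made of $J+2$ fields $Z$ and $2n$ derivatives $\zeta\cdot D$. The second, $T$, has dimension $\Delta_T=\Delta+4$ and spin $2n+2$, and is in the $[0,J,0]$. No state at level $n$ has higher spin. At $n=0$ the role of $T$ is played by the Kaluza-Klein graviton in the multiplet of $\Tr Z^{J+2}$, with $\Delta_T=J+4$.

\item The remaining superconformal primaries have lower spin and are in general degenerate at leading order. They are the subject of section~\ref{sec:lower}.
\end{itemize}

We normalize a tensor operator so that its contraction with a traceless symmetric tensor of unit norm creates a state of unit norm. The symmetries of the loop allow one structure for each $\CO_{n,J}$,
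\begin{equation}
\frac{W}{\langle W\rangle}=1+\cdots+c_{n,J}\,a^\Delta\,\CY_A(\theta)\,\CO^A_{n,J}(u^{n-1},\bar u^{n-1})+\cdots ,
\label{eq:ope}
\end{equation}
where $n-1$ indices are contracted with $u$ and $n-1$ with $\bar u$. The coefficient $c^T_{n,J}$ of $T(u^{n+1},\bar u^{n+1})$ is defined in the same way. We choose the phases of the operators so that the coefficients are positive.

From now on $a=1$ and $\theta=(1,0,\dots,0)$. Let $|W\rangle$ be the state created by $W/\langle W\rangle$ in radial quantization. For a primary $X$, we write $[X]$ for the modulus of the overlap of $|W\rangle$ with the unit state that has polarization $\zeta\otimes\cdots\otimes\zeta$ and highest $SO(6)$ weight. Thus
\begin{equation}
[\CO_{n,J}]=\frac{c_{n,J}}{4^{n-1}}\sqrt{\tfrac{(J+1)(J+2)}{2}},\qquad
[T]=\frac{c^T_{n,J}}{4^{n+1}}\sqrt{\tfrac{(J+1)(J+2)}{2}} .
\label{eq:bracket}
\end{equation}
In this notation the planar result of~\cite{SZ} is
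\begin{equation}
[\Tr Z^k]=\frac{\sqrt{k\lambda}}{2N}\,\frac{I_k(\sqrt\lambda)}{I_1(\sqrt\lambda)},
\label{eq:SZ}
\end{equation}
and that of~\cite{BCFM} is its limit $\sqrt{k\lambda}/2N$.

To state our result, define
\begin{equation}
h=\frac{\Delta+\ell}{2},\qquad h_\pm=h\pm\frac J2,\qquad j=\frac{J}{\sqrt\lambda},\qquad \omega=\sqrt{1+j^2},
\end{equation}
and
\begin{equation}
f(j)=4\omega^3(\omega-j)^{2\omega/j}=\frac{4}{e^2}\bigl(1+O(j^2)\bigr).
\label{eq:f}
\end{equation}
We will find that, in the planar limit at fixed $n\ge1$,
\begin{equation}
c_{n,J}=\frac{\sqrt\lambda}{4N\sqrt{2(\Delta+3)}}\,
\frac{(h_-+1)(h_++3)}{h_-(h_++2)}\,
\frac{I_{J+2}(\sqrt\lambda)}{I_1(\sqrt\lambda)}\,
\frac{\bigl(\sqrt\lambda f(j)\bigr)^n}{n!}
\Bigl[1+O(\lambda^{-1/2})\Bigr].
\label{eq:main}
\end{equation}
This is derived for $J=O(\lambda^{1/4})$, which includes fixed $J$, in section~\ref{sec:massive}, and for fixed $j>0$ in section~\ref{sec:bmn}.

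\subsection{The Coefficients at Weak Coupling}

Two perturbative results will serve for comparison. The Konishi coefficient starts as~\cite{APS}
\begin{equation}
c_{1,0}=\frac{\lambda}{4\sqrt3\,N}+\cdots .
\label{eq:weakK}
\end{equation}

The second concerns $U$ at large $k=J+2$. At lowest order the loop supplies $k$ fields $Z$ at cyclically ordered angles $\sigma_l$. In the Taylor expansion of the $l$-th field about the center, the unit state with one derivative $\zeta\cdot\partial$ has amplitude $\cos\sigma_l$ relative to $Z$. At large $k$ the ordered angles concentrate at $\sigma_l=\sigma_0+2\pi l/k$, which is how BMN operators arise from loops~\cite{Miwa}. A derivative in the Fourier mode $\pm1$ along the trace therefore has amplitude
\begin{equation}
\frac1{\sqrt k}\sum_l e^{\mp2\pi il/k}\cos\sigma_l=\frac{\sqrt k}{2}\,e^{\pm i\sigma_0}.
\end{equation}
The operator $U$ has $n$ derivatives in each of these two modes, so at large $k$
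\begin{equation}
\frac{[U]}{[\Tr Z^k]}\simeq\frac1{n!}\Bigl(\frac k4\Bigr)^n .
\label{eq:weakU}
\end{equation}

\subsection{Relations Within a Supermultiplet}

The sixteen supercharges preserved by the circle relate the coefficients in a multiplet. We prove in the appendix that, at any $N$ and $\lambda$,
\begin{align}
\frac{[U]}{[\CO_{n,J}]}&=\frac{h_-}{h_-+1},\label{eq:wardU}\\
\frac{[T]}{[\CO_{n,J}]}&=\frac{h_-(h_++2)}{(h_-+1)(h_++3)}\cdot
\frac{(h+2)(h+3)}{(h+\frac52)\sqrt{(h+\frac32)(h+\frac72)}} .\label{eq:wardT}
\end{align}
The last factor is $1+O(h^{-2})$. For the short multiplets the corresponding relation is
\begin{equation}
\frac{[T]}{[\Tr Z^k]}=\frac{k+2}{k+1}\sqrt{\frac{k-1}{k+3}} .
\label{eq:wardshort}
\end{equation}
Relations of this kind also underlie the superconformal blocks of~\cite{LM}. Because of them, it is enough to compute the coefficient of either $T$ or $U$.

\section{Fluctuations of the Circular Worldsheet}
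\label{sec:fluct}

We set the AdS radius to one and use the metric $(dz^2+dx^2)/z^2$. The string parameters are
\begin{equation}
\alpha'=\lambda^{-1/2},\qquad g_c=\frac{\kappa_{10}}{2\pi}=\frac{\pi^{3/2}}{N}.
\end{equation}
The classical worldsheet is the hemisphere $x_1^2+x_2^2+z^2=1$ at the point $\theta$ of $S^5$~\cite{BCFM}. It is an AdS$_2$ with area element $d\CA=d\Omega/z^2$, where $d\Omega$ is the round measure. It is invariant under $H=SO(1,2)\times SO(3)\times SO(5)$.

The physical fluctuations are three normal displacements $y^i$ in AdS$_5$, five displacements $\eta^a$ on $S^5$ and eight fermions of unit mass. The quadratic action for the bosons is~\cite{DGT}
\begin{equation}
S=\frac1{4\pi\alpha'}\int d\CA\,\bigl[(\nabla y)^2+2y^2+(\nabla\eta)^2\bigr].
\end{equation}
At geodesic distance $d$, the Green's functions that vanish on the boundary are
\begin{equation}
\langle\eta^a\eta^b\rangle=\alpha'\delta^{ab}\ln\coth\frac d2,\qquad
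\langle y^iy^j\rangle=\alpha'\delta^{ij}\Bigl(\cosh d\,\ln\coth\frac d2-1\Bigr).
\end{equation}
Flat space normal ordering subtracts only $-\alpha'\ln d$. The finite parts $\alpha'\ln2$ and $\alpha'(\ln2-1)$ remain, so Wick's theorem gives
\begin{equation}
\bigl\langle :\!F(y,\eta)\!:\bigr\rangle
=\exp\Bigl[\frac{\alpha'}2\bigl((\ln2-1)\,\partial_y^2+\ln2\;\partial_\eta^2\bigr)\Bigr]F\,\Big|_{y=\eta=0}.
\label{eq:wick}
\end{equation}
For a light supergravity mode the exponent is negligible. For a chiral primary with $J\sim\lambda^{1/4}$ the terms in $\ln2$ cancel, and one recovers the factor $e^{-J^2/2\sqrt\lambda}$ of~\cite{Z}. A massive field always varies on the string scale, so for it the exponent is of order one even at $J=0$.

\section{Contributions from Massive String States}
\label{sec:massive}

\subsection{The Coupling to a Flat String}
\label{sec:flat}

A closed string field acts on a long string through a series of local worldsheet operators; see~\cite{HM} for such expansions in effective string theory. We count $y/\sqrt{\alpha'}$, $\eta/\sqrt{\alpha'}$ and $\sqrt{\alpha'}$ times the normal momentum as quantities of order one. By dimensional analysis, each worldsheet derivative of a fluctuating field, each pair of fermions and each factor of the five-form flux costs $\sqrt{\alpha'}$. A factor of the curvature costs $\alpha'$. The leading operator contains none of these, and its coefficient can be found in flat space, where the RNS formalism applies.

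Consider a flat worldsheet along the $(1,2)$ plane, with $w=x_1+ix_2$, and a state $\psi$ at level $n$ whose momentum $p$ is orthogonal to the plane. A canonically normalized field in this state inserts $g_c\int d^2w\,V_\psi$ in the path integral. Here $d^2w=2\,d\CA$, and $V_\psi$ is the zero picture vertex operator obtained by acting with $G_{-1/2}\tilde G_{-1/2}$ on the unit state~\cite{Pol}.

The leading operator comes from replacing all derivatives of $X$ by their classical values and dropping the fermions. The only nonzero derivatives are
\begin{equation}
\sqrt{2/\alpha'}\;\partial X=\bar u/\sqrt{\alpha'},\qquad
\sqrt{2/\alpha'}\;\bar\partial X=u/\sqrt{\alpha'} .
\end{equation}
The left-moving polynomial in $V_\psi$ has weight $n+1$, so the only term that survives is $(u\cdot\alpha_{-1})^{n+1}$. This term has helicity $n+1$ in the $(1,2)$ plane, and $G_{-1/2}$ conserves helicity. Exactly one left-moving state at level $n$ has this helicity. It is physical, and
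\begin{equation}
G_{-1/2}\,\frac{(u\cdot\alpha_{-1})^n}{\sqrt{n!}}\,u\cdot\psi_{-1/2}|p\rangle
=\frac{(u\cdot\alpha_{-1})^{n+1}}{\sqrt{n!}}|p\rangle+\text{fermions}.
\end{equation}
The same holds for the right-movers with $u\to\bar u$. R-R states are odd under $(-1)^{F_L}$, so they couple only to operators that contain fermions.

Let $B_n$ be the unit state with left helicity $n+1$ and right helicity $-(n+1)$. Up to a phase, the leading coupling of any state at level $n$ is then
\begin{equation}
\mu_n\,\langle B_n|\psi\rangle\int d\CA\,:\!e^{ip\cdot X}\!:\,,\qquad
\mu_n=\frac{2g_c}{n!\,\alpha'^{\,n+1}} .
\label{eq:coupling}
\end{equation}
For $n=0$ this is the variation of the Nambu-Goto action under $\delta G_{MN}=2\kappa_{10}\varphi_{MN}$. For $n>0$ the exponential has negative dimension $-2n$, which accounts for the extra powers of $1/\alpha'$.

\subsection{The Field of Highest Spin}
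\label{sec:top}

Let $m=n+1$. The operator $T$ is dual to a symmetric, traceless, transverse field $\varphi$ of spin $2m$ on AdS$_5$, times a scalar harmonic. For a canonical field the boundary limit of the propagator has the normalization $(\Delta_T+2m-1)/2\pi^2$~\cite{CGP}. A unit-normalized operator at infinity therefore produces, in the Poincar\'e orthonormal frame, the field
\begin{equation}
\varphi=\sqrt{\frac{\Delta_T+2m-1}{2\pi^2}}\;z^{\Delta_T}\,\zeta^{\otimes2m}\,\pi^{-3/2}\,\CY .
\label{eq:wave}
\end{equation}
By~\eqref{eq:coupling}, it couples through $\mu_n\int d\CA:\!\varphi(u^m,\bar u^m)\!:$, where $u$ and $\bar u$ are now the null tangents at each point of the worldsheet.

We first treat the fluctuations. The correlator with the loop is linear in $\varphi$ and invariant under $H$. We may therefore replace $\varphi$ by its integral $\bar\varphi$ over $H$, and evaluate the coupling at a single point of the worldsheet. The integral converges because $\Delta_T>1$. The component $F=\bar\varphi(u^m,\bar u^m)$ depends only on $y^2$ and $\eta^2$. For $y,\eta\sim\sqrt{\alpha'}$ the field equations reduce to
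\begin{equation}
\alpha'\partial_y^2F=\alpha'\nu^2F,\qquad \alpha'\partial_\eta^2F=-\alpha'J(J+4)F,
\end{equation}
up to curvature terms of order $\alpha'$. Using~\eqref{eq:dim} and~\eqref{eq:wick}, we see that the fluctuations multiply the classical value by
\begin{equation}
\exp\Bigl[\frac{\alpha'}2\bigl((\ln2-1)\nu^2-J(J+4)\ln2\bigr)\Bigr]
=\Bigl(\frac4{e^2}\Bigr)^n e^{-J(J+4)/2\sqrt\lambda}\,\bigl[1+O(\alpha')\bigr].
\label{eq:factor}
\end{equation}

Next we show that the coupling has no correction of relative order $\sqrt{\alpha'}=\lambda^{-1/4}$. The power counting of section~\ref{sec:flat} leaves three candidates.
\begin{itemize}
\item Operators with one worldsheet derivative, or with two fermions of the same chirality. These factors carry worldsheet spin one, so they multiply a component of $\bar\varphi$ with nonzero worldsheet spin. Such components vanish, because $\bar\varphi$ is invariant under rotations about every point of the worldsheet.

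\item Operators with two fermions of opposite chirality, or with one factor of the five-form. Both are odd under $(-1)^{F_L}$. On the other hand $\varphi$ is even. It is an NS-NS field, and the flux cannot mix it with another state of the same level, since no other state there has its quantum numbers. These operators are thus absent.

\item One insertion of a cubic worldsheet vertex. Such a vertex is odd in $(y,\eta)$ while $F$ is even, so the Gaussian average vanishes.
\end{itemize}
The whole correction of order $\lambda^{-1/4}$ therefore comes from the classical integral of~\eqref{eq:wave}, which we can do exactly. A similar property of half-integer orders is used in the bootstrap of AdS string amplitudes~\cite{AHS,AVZ}.

On the hemisphere $(\zeta\cdot u)(\zeta\cdot\bar u)=(1-x_1^2)/4$. We write $z=\sqrt{1-x_1^2}\,\sin\chi$, so that $d\Omega=dx_1\,d\chi$. The $x_1$ integral is a beta function, and
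\begin{equation}
\int d\Omega\;z^{\Delta_T-2}(1-x_1^2)^m=\frac{2\pi}{\Delta_T-1}\,
\frac{\bigl(\frac{\Delta_T}2\bigr)_m}{\bigl(\frac{\Delta_T+1}2\bigr)_m},
\end{equation}
where $(x)_m$ is the rising factorial. The factor $4^{-m}\CY$ is the one that appears in~\eqref{eq:bracket}. Collecting the rest, we obtain
\begin{equation}
c^T_{n,J}=\frac{2\sqrt{2\lambda}}{N\,n!}\Bigl(\frac{4\sqrt\lambda}{e^2}\Bigr)^n
e^{-\frac{J(J+4)}{2\sqrt\lambda}}\,
\frac{\sqrt{\Delta_T+2n+1}}{\Delta_T-1}\,
\frac{\bigl(\frac{\Delta_T}2\bigr)_{n+1}}{\bigl(\frac{\Delta_T+1}2\bigr)_{n+1}}
\Bigl[1+O(\lambda^{-1/2})\Bigr].
\label{eq:cT}
\end{equation}

We can test this at $n=0$. With $k=J+2$ and $\Delta_T=k+2$, equations \eqref{eq:bracket}, \eqref{eq:wardshort} and~\eqref{eq:cT} give
\begin{equation}
[\Tr Z^k]=\frac{\sqrt{k\lambda}}{2N}\,e^{-(k^2-4)/2\sqrt\lambda}\,\Bigl[1+O(\lambda^{-1/2})\Bigr].
\end{equation}
For $k=O(\lambda^{1/4})$ the exponential equals $I_k/I_1$ to this accuracy. We have recovered~\eqref{eq:SZ}, including its full dependence on $k$.

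\subsection{The Konishi and Twist-Two Operators}

For $n\ge1$ the dimension $\Delta_T=\nu+2$ is large, and the last two fractions in~\eqref{eq:cT} become
\begin{equation}
\frac1{\sqrt\nu}\Bigl[1+\frac{(n+\frac32)-1-(n+1)}{\nu}+O(\nu^{-2})\Bigr]
=\frac{1+O(\nu^{-2})}{\sqrt{\Delta+3}} .
\end{equation}
Equations~\eqref{eq:bracket} and~\eqref{eq:wardT} give
\begin{equation}
c_{n,J}=\frac{c^T_{n,J}}{16}\,\frac{(h_-+1)(h_++3)}{h_-(h_++2)}\,\bigl[1+O(h^{-2})\bigr].
\label{eq:sixteen}
\end{equation}
Since $j^2=O(\lambda^{-1/2})$ here, we may replace $4/e^2$ by $f(j)$. This establishes~\eqref{eq:main} for $J=O(\lambda^{1/4})$.

At fixed $J$ we have $\nu\simeq2\sqrt n\,\lambda^{1/4}$, and the rational factor in~\eqref{eq:sixteen} is $1+4/\nu+O(\nu^{-2})$. Then
\begin{equation}
c_{n,J}=\frac{\lambda^{3/8}}{8N\,n^{1/4}\,n!}\Bigl(\frac{4\sqrt\lambda}{e^2}\Bigr)^n
\Bigl[1+\frac{7}{4\sqrt n\,\lambda^{1/4}}+O(\lambda^{-1/2})\Bigr],
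\label{eq:twist2}
\end{equation}
which does not depend on $J$ at this order. For the Konishi operator,
\begin{equation}
c_{1,0}=\frac{\lambda^{7/8}}{2e^2N}\Bigl[1+\frac{7}{4\lambda^{1/4}}+O(\lambda^{-1/2})\Bigr].
\label{eq:konishi}
\end{equation}
The linear growth~\eqref{eq:weakK} at weak coupling slows only to the power $7/8$, whereas the protected coefficients end up growing as $\lambda^{1/2}$. Massive states thus have larger coefficients than supergravity modes. They drop out at long distances only because of their large dimensions.

\subsection{Contributions from Lower Spins}
\label{sec:lower}

The coupling~\eqref{eq:coupling} applies to every state, so it also determines the other primaries at leading order. We keep $J$ fixed. The factor $z^\Delta$ confines the worldsheet integral to the top of the hemisphere, where the momentum points along $z$ and the tangent plane is the $(1,2)$ plane. States of one level then differ only through their overlap with $B_n$ at the point $\theta$.

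The left-moving states at level $n\geq1$ form a space $\mathbb S\otimes R_n$, where $\mathbb S$ is the $256$-dimensional module generated by the sixteen left-moving supercharges. We combine these into eight fermionic oscillators, with $q_a^\dagger$ raising the helicity by $\frac12$, and define $\tilde q_a$ for the right-movers in the same way. The helicity in $\mathbb S$ runs from $-2$ to $2$. Hence
\begin{equation}
|B_n\rangle=q_1^\dagger\cdots q_8^\dagger|0\rangle\otimes|r_+\rangle\otimes|r_-\rangle ,
\end{equation}
where $r_\pm$ are the unique states of $R_n$ with helicity $\pm(n-1)$.

In the flat limit a superconformal primary is annihilated by $Q^L\mp iQ^R$, with the sign set by the $SO(4)$ chirality of the supercharge~\cite{Min,BMP}. Chirality commutes with helicity, so we can give each oscillator a definite sign. The conditions say that $q_a\mp i\tilde q_a$ and $q_a^\dagger\mp i\tilde q_a^\dagger$ annihilate the state. Their only solution in $\mathbb S\otimes\mathbb S$ is
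\begin{equation}
|\Omega\rangle=\prod_{a=1}^8\frac{q_a^\dagger\mp i\tilde q_a^\dagger}{\sqrt2}\,|0\rangle .
\end{equation}
Its overlap with $q_1^\dagger\cdots q_8^\dagger|0\rangle$ is $1/16$. This independently confirms the factor in~\eqref{eq:sixteen}.

The primaries are therefore $\Omega$ times the Kaluza-Klein modes of $R_n\otimes R_n$, as in~\cite{BMS}, and the loop selects the component $r_+\otimes r_-$. This component is an $SO(5)$ singlet, so only scalar harmonics occur. Under $SO(4)$, $r_+$ and $r_-$ are the highest and lowest weights of $(\frac{n-1}2,\frac{n-1}2)$. Their product has weight $w_n(s_1)w_n(s_2)$ in the representation $(s_1,s_2)$, where
\begin{equation}
w_n(s)=\frac{(2s+1)\,[(n-1)!]^2}{(n-1-s)!\,(n+s)!},\qquad s=0,1,\dots,n-1,
\end{equation}
is a squared Clebsch-Gordan coefficient. Summing over an orthonormal basis of the superconformal primary states at level $n$ in $(s_1,s_2)\otimes[0,J,0]$, we find
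\begin{equation}
\sum_\CO\bigl|\langle\CO|W\rangle\bigr|^2\simeq c_{n,J}^2\;w_n(s_1)\,w_n(s_2)\,\dim[0,J,0].
\label{eq:lower}
\end{equation}
All other representations are absent at this order.

\section{Large Charges}
\label{sec:large}

\subsection{Large R-Charge}
\label{sec:bmn}

We now take $k=J+2$ of order $\sqrt\lambda$. To our accuracy $k/\sqrt\lambda=j$. The low-lying states of charge $k$ are those of the string in the plane wave~\cite{BMN}, where the five-form is treated exactly and no vertex operators are needed.

Let $t$ be Euclidean global time. The four transverse AdS coordinates $\xi^\mu$ are free fields of mass $j$ on a worldsheet with time $t/j$ and tension $\sqrt\lambda/2\pi$. The annihilation operators of the modes $\pm1$ enter them as
\begin{equation}
\xi^\mu\supset\frac{e^{-\omega t/j}}{\sqrt{2\omega\sqrt\lambda}}
\bigl(a_1^\mu e^{i\sigma}+a_{-1}^\mu e^{-i\sigma}\bigr).
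\label{eq:modes}
\end{equation}
The vacuum $|k\rangle$ is $\Tr Z^k$, and
\begin{equation}
|U\rangle=\frac1{n!}\,(\zeta\cdot a_1^\dagger)^n(\zeta\cdot a_{-1}^\dagger)^n|k\rangle .
\end{equation}
So $\langle U|W\rangle/\langle k|W\rangle$ is read off from the late time correlator of $2n$ fields $\xi$ in the path integral that computes $\langle k|W\rangle$. At large $\lambda$ this correlator is given by the saddle point, with relative corrections of order $\lambda^{-1/2}$.

The saddle point was found by Zarembo~\cite{Z}. In conformal gauge, with $\sinh\gamma=j$, its AdS part is
\begin{equation}
z=e^{j\tau}\bigl[\omega\tanh(\omega\tau+\gamma)-j\bigr],\qquad
x_1+ix_2=\frac{\omega\,e^{j\tau+i\sigma}}{\cosh(\omega\tau+\gamma)} .
\end{equation}
In~\cite{Z} its action was used to find the chiral primary coefficient. The excited states are encoded in its tail. The global coordinates are $e^{2t}=z^2+x^2$ and $\sinh\rho=|x|/z=\omega/\sinh\omega\tau$. At late times $e^t\simeq(\omega-j)e^{j\tau}$ and $\rho\simeq2\omega e^{-\omega\tau}$, so that
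\begin{equation}
\xi\simeq\sqrt2\,\omega\,(\omega-j)^{\omega/j}\,e^{-\omega t/j}\bigl(\bar u\,e^{i\sigma}+u\,e^{-i\sigma}\bigr).
\end{equation}
Comparison with~\eqref{eq:modes} gives $a_1=\beta\bar u$ and $a_{-1}=\beta u$, with $\beta^2=\sqrt\lambda\,f(j)$. The arbitrary origin of $\sigma$ cancels between the two modes. Therefore
\begin{equation}
\frac{[U]}{[\Tr Z^k]}=\frac1{n!}\Bigl(\frac{\sqrt\lambda\,f(j)}{4}\Bigr)^n\Bigl[1+O(\lambda^{-1/2})\Bigr].
\label{eq:strongU}
\end{equation}
Together with \eqref{eq:bracket}, \eqref{eq:SZ} and~\eqref{eq:wardU}, this gives
\begin{equation}
c_{n,J}=\frac{\sqrt\lambda}{4N\sqrt{2(J+1)}}\,\frac{h_-+1}{h_-}\,
\frac{I_{J+2}(\sqrt\lambda)}{I_1(\sqrt\lambda)}\,\frac{\bigl(\sqrt\lambda f(j)\bigr)^n}{n!}
\Bigl[1+O(\lambda^{-1/2})\Bigr].
\end{equation}
In this regime $\Delta-J=O(1)$ and $h_+\sim\sqrt\lambda$, so this is again~\eqref{eq:main}.

The two limits of $f$ provide checks. As $j\to0$ we have $(\omega-j)^{2\omega/j}\to e^{-2}$. We recover the factor $(4\sqrt\lambda/e^2)^n/n!$ and the overall normalization, which in section~\ref{sec:massive} came from a vertex operator and from Green's functions on AdS$_2$. Also, $f$ has no term linear in $j$. At $J\sim\lambda^{1/4}$ such a term would be a correction of order $\lambda^{-1/4}$, of the kind excluded in section~\ref{sec:top}.

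As $j\to\infty$ we have $\sqrt\lambda f\to k$, and~\eqref{eq:strongU} becomes the free field result~\eqref{eq:weakU}. The two calculations take their limits in different orders, so this agreement was not guaranteed. A similar agreement is known for chiral primaries~\cite{Z,PZ}.

\subsection{High Levels}

There is also a check that involves no R-charge. Take two concentric loops of opposite orientation, separated by a global time $t$. Their connected correlator is a sum of squared overlaps weighted by $e^{-\Delta t}$. The contribution of states with $\Delta=\sqrt\lambda\,\CE$ is described by the surface of revolution joining the loops~\cite{OZ}, which is the Euclidean continuation of the pulsating string~\cite{Puls}. Its action is $\sqrt\lambda\int\sinh\rho\,(d\rho^2+\cosh^2\!\rho\,dt^2)^{1/2}$.

We Legendre transform from $t$ to $\Delta$ and subtract the two hemispheres. To exponential accuracy, the total squared overlap at dimension $\Delta$ is then $e^{-2\sqrt\lambda\,\mathcal S}$, with
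\begin{equation}
\mathcal S=\lim_{\rho_c\to\infty}\Biggl[\int_{\rho_0}^{\rho_c}\!d\rho\,
\sqrt{\sinh^2\!\rho-\frac{\CE^2}{\cosh^2\!\rho}}-\int_0^{\rho_c}\!d\rho\,\sinh\rho\Biggr],
\end{equation}
where $\rho_0$ is the zero of the square root. For small $\CE$ we split the integrals at a point $r$ with $\CE\ll r\ll1$. The inner region gives $-\frac12\CE^2\bigl(\ln\frac{2r}{\CE}+\frac12\bigr)$, and the outer region gives
\begin{equation}
-\frac{\CE^2}2\int_r^\infty\frac{d\rho}{\sinh\rho\cosh^2\!\rho}\simeq-\frac{\CE^2}2\Bigl(\ln\frac2r-1\Bigr).
\end{equation}
Setting $\sqrt\lambda\,\CE^2=4n$, we obtain
\begin{equation}
-\sqrt\lambda\,\mathcal S\simeq n\ln\frac{4\sqrt\lambda}{e\,n}.
\end{equation}
By Stirling's formula this is the logarithm of $(4\sqrt\lambda/e^2)^n/n!$ at large $n$. The classical surface thus joins on to~\eqref{eq:twist2} and~\eqref{eq:lower}, with the same power of $\lambda$ per level and the same constant $4/e^2$.

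\section{Conclusions}

We have extended the strong coupling OPE of the circular Wilson loop from supergravity modes to massive strings. At leading order the loop couples to a single polarization at each level. This fact, the fluctuations of the worldsheet and supersymmetry together give the coefficients~\eqref{eq:main} of the leading Regge trajectory up to relative order $\lambda^{-1/2}$, and in particular the Konishi coefficient~\eqref{eq:konishi}. The same calculation reproduces the known protected coefficients, and it agrees with separate calculations at large R-charge and at high level.

For degenerate primaries of lower spin we found only the sums~\eqref{eq:lower}. Separating them requires the mixing matrix that lifts the degeneracy. The next order in~\eqref{eq:main} requires curvature corrections to the massive vertex operators, which we have not computed.

\appendix
\section{Ward Identities}

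\subsection{The Collinear Subalgebra}

Let $Q^A$ and $\bar Q_A$, $A=1,\dots,4$, be the Poincar\'e supercharges with spin $M_{13}=\frac12$ in the plane of $\zeta$. Let $S_A$ and $\bar S^A$ be their adjoints. With $L_0=\frac12(D+M_{13})$, $L_{-1}\propto\zeta\cdot P$ and $L_1=L_{-1}^\dagger$, they generate $su(1,1|4)$:
\begin{equation}
\begin{gathered}
\{Q^A,\bar Q_B\}=\delta^A_BL_{-1},\quad [L_1,L_{-1}]=2L_0,\quad
[L_1,Q^A]=\bar S^A,\quad [L_1,\bar Q_A]=S_A,\\
\{Q^A,S_B\}=\delta^A_BL_0-E^A{}_B,\qquad
\{\bar S^A,\bar Q_B\}=\delta^A_BL_0+E^A{}_B,\\
[E^A{}_B,Q^C]=\delta^C_BQ^A-\tfrac12\delta^A_BQ^C,\qquad
[E^A{}_B,\bar Q_C]=-\delta^A_C\bar Q_B+\tfrac12\delta^A_B\bar Q_C .
\end{gathered}
\end{equation}
The other anticommutators vanish or follow by conjugation. The highest weight state $X_0$ of $\CO_{n,J}$ has $L_0=h$ and diagonal charges $E^A{}_A=\frac J2(1,1,-1,-1)$. It is annihilated by $S_A$, by $\bar S^A$ and by the raising operators $E^A{}_B$ with $A<B$.

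The unit circle preserves sixteen combinations of the form $Q+\gamma^{12}(\theta\cdot\Gamma)S$, up to phases~\cite{BGK}. The matrix $\gamma^{12}$ reverses $M_{13}$, so it pairs the supercharges above with their adjoints. In $SU(4)$ notation $Z$ carries the indices $[12]$ and $\bar Z$ the indices $[34]$. Since $\theta\cdot X\propto Z+\bar Z$, the matrix $\theta\cdot\Gamma$ exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. We denote this exchange by $A\to A'$ and equality up to a phase by $\doteq$. Then
\begin{equation}
\langle W|Q^A\doteq\langle W|S_{A'},\qquad
\langle W|\bar Q_A\doteq\langle W|\bar S^{A'},\qquad
\langle W|L_{-1}\doteq\langle W|L_1 .
\label{eq:bc}
\end{equation}

For a state $X$ with $L_1X=0$ and $L_0X=h'X$, define
\begin{equation}
\mathcal D_AX=\bar Q_AX-\frac{1}{2h'-1}L_{-1}S_AX .
\end{equation}
Both $S_AX$ and $\mathcal D_AX$ are annihilated by $L_1$. The second term is therefore orthogonal to $\mathcal D_AX$, and by~\eqref{eq:bc} it has no overlap with $W$. Suppose that in addition $Q^AX=\bar S^AX=0$ and $E^A{}_AX=\varepsilon X$, with no sum on $A$. Using $[\bar S^A,L_{-1}]=Q^A$ we find
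\begin{equation}
\bar S^A\mathcal D_AX=\Bigl(h'+\varepsilon-\frac{h'-\varepsilon}{2h'-1}\Bigr)X
=\frac{2h'(h'+\varepsilon-1)}{2h'-1}\,X .
\label{eq:Dnorm}
\end{equation}

\subsection{Computation of the Overlaps}

We build chains of states in which either $X_i=Q^AX_{i-1}$ and $S_AX_i=b_iX_{i-1}$, or $X_i=\mathcal D_AX_{i-1}$ and $\bar S^AX_i=b_iX_{i-1}$. In both cases $\|X_i\|^2=b_i\|X_{i-1}\|^2$. If the steps $i$ and $i+1$ are of the same type and carry the indices $A$ and $A'$, then~\eqref{eq:bc} gives $\langle W|X_{i+1}\rangle\doteq b_i\langle W|X_{i-1}\rangle$. For the normalized states this means
\begin{equation}
[X_{i+1}]^2=\frac{b_i}{b_{i+1}}\,[X_{i-1}]^2 .
\label{eq:step}
\end{equation}

To reach $T$, we first apply $Q^1,Q^2,Q^3,Q^4$ to $X_0$, in this order. Moving $S_i$ through the earlier supercharges produces only raising operators, so $S_iX_{i-1}=0$. Thus $b_i$ is the eigenvalue of $L_0-E^i{}_i$ on $X_{i-1}$,
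\begin{equation}
b_1=h_-,\qquad b_2=h_-+1,\qquad b_3=h_++2,\qquad b_4=h_++3 .
\end{equation}
The state $X_4$ has highest $SU(4)$ weight and is annihilated by all $Q^A$ and $\bar S^A$. We next apply $\mathcal D_4,\mathcal D_3,\mathcal D_2,\mathcal D_1$. Again only raising operators are produced, so each state is annihilated by $Q^A$ and $\bar S^A$ for the indices not yet used, and~\eqref{eq:Dnorm} applies. The successive values of $h'$ are $h+2$, $h+\frac52$, $h+3$, $h+\frac72$. Those of $\varepsilon$ are $-\frac J2-1$, $-\frac{J+1}2$, $\frac J2$, $\frac{J+1}2$. Hence
\begin{equation}
b_{4+i}=\frac{2h+3+i}{2h+2+i}\;b_i,\qquad i=1,\dots,4 .
\end{equation}
The state $X_8$ has dimension $\Delta+4$, spin $\ell+4$ and the $SU(4)$ weight of $X_0$. It is annihilated by $L_1$. The other special conformal generators annihilate it too, since they would lower $D-M_{13}$ below its minimum in the multiplet. So $X_8$ is $T$, and four applications of~\eqref{eq:step} give~\eqref{eq:wardT}.

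To reach $U$, we apply $\bar Q_4$ and then $\bar Q_3$ to $X_2$. The state $X_2$ is annihilated by $S_3$, $S_4$ and all $\bar S^A$, so $\mathcal D_A=\bar Q_A$ in these two steps. Their constants are the eigenvalues of $L_0+E^A{}_A$, namely $h_-$ and $h_-+1$. With $b_1$ and $b_2$ this gives~\eqref{eq:wardU}.

Finally, $\Tr Z^k$ has $L_0=k/2$ and is already annihilated by $Q^1$ and $Q^2$. The chain $Q^3,Q^4,\mathcal D_2,\mathcal D_1$ leads from it to the Kaluza-Klein graviton. Its constants are
\begin{equation}
k,\qquad k+1,\qquad \frac{(k+2)(k-1)}{k+1},\qquad \frac{(k+3)k}{k+2},
\end{equation}
and~\eqref{eq:step} gives~\eqref{eq:wardshort}.

\end{document}
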